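\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\av}[1]{[\![#1]\!]}

\title{Two-loop Free Energy of a Hot Gluon Plasma\\ beyond the Truncated Mass Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At two loops, the free energy of a hot gluon plasma in hard-thermal-loop
perturbation theory has been known only through fifth order in $g$ and $m_D/T$.
We express everything beyond the $\alpha_sm_D^4$ term by absolutely convergent
sum-integrals, valid for any $m_D/T$. We prove that the mass expansion contains
a single logarithm of $m_D$ and converges for $m_D<2\sqrt3\,\pi T$, and that this
radius is sharp. The odd two-loop terms are generated by a one-loop
self-energy, and the $\alpha_sm_D^5$ term is found in closed form.
\end{abstract}

\section{Introduction}

The interpretation of heavy-ion experiments requires the thermodynamics of
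deconfined QCD, and the pure-glue plasma is the simplest place to test analytic
methods for it. The weak-coupling expansion of its free energy is known through
orders $g^5$~\cite{AZ,BN} and $g^6\log g$~\cite{KLRS}, and the $g^6$ term has
recently been completed~\cite{g6}. The low orders oscillate strongly at
temperatures of a few times $T_c$. This has motivated expansions about a screened
plasma: screened perturbation theory for scalars~\cite{KPP} and, for gauge
fields, hard-thermal-loop (HTL) perturbation theory~\cite{ABS}, which is built on
the HTL propagators and vertices of Ref.~\cite{BP}.

At one loop, Andersen, Braaten and Strickland~\cite{ABS,A} reduced the HTL free
energy to convergent integrals that hold for any value of the mass parameter
$m_D=\sqrt3\,m_g$. No such result has been available at the next order. The
two-loop~\cite{ABPS} and three-loop~\cite{ASS} diagrams were expanded in $m_D/T$
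and truncated at fifth order, counting $m_D/T\sim g$. For $SU(N)$, the
thermodynamic potential at next-to-leading order (NLO) is~\cite{ABPS}
\begin{align}
\frac{\Omega_{\rm NLO}}{{\cal F}_{\rm ideal}}\simeq{}&
1-15m^3-\frac{45}{4}\Big(L-\frac72+\frac{\pi^2}{3}\Big)m^4\nonumber\\
&+\frac{N\alpha_s}{3\pi}\Big[b_0+b_1m+(b_2+135\log m)m^2+b_3m^3\Big].
\label{known}
\end{align}
Here ${\cal F}_{\rm ideal}=-(N^2-1)\pi^2T^4/45$, $m=m_D/2\pi T$,
$L=\log(\mu/4\pi T)+\gamma_E$, and
\[
b_0=-\tfrac{15}{4},\quad b_1=45,\quad
b_2=-\tfrac{165}{4}(L-\gamma_E-2.001),\quad
b_3=\tfrac{495}{2}\big(L+\tfrac5{22}\big).
\]

The evidence that such truncations are reliable comes from numerical comparisons
at one loop~\cite{ABS,Mog} and in scalar theory~\cite{AS}. The two-loop HTL
diagrams have been evaluated without a mass expansion at $T=0$~\cite{Gorda}. At
$T>0$, a QED contribution with one resummed photon line has been summed, and its
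nonstatic modes give a convergent series~\cite{GM}. To our knowledge, neither an
unexpanded renormalized formula nor a proof of convergence has been given for the
two-loop gluon diagrams at $T>0$.

We give both. Section~2 derives the two-loop analogue of the one-loop formula of
Refs.~\cite{ABS,A}, Eq.~(\ref{exact}) below. Section~3 proves that the remainder
omitted from (\ref{known}) is a power series in $m$ that converges for $m<\sqrt3$.
This is the range in which the plasma frequency $m_g$ lies below the first
Matsubara frequency. We then calculate the $m^6$ and $\alpha_sm^5$ terms.

These results remove the truncation in $m_D/T$ at NLO. They do not add a loop or
an order of the strict weak-coupling series. One number is left unevaluated: the
coefficient $b_4$ of $\alpha_sm^4$, which depends on the choice of the two-loop
vacuum counterterm.

\section{HTL Free Energy}

\subsection{Two-loop diagrams}

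We use imaginary time and units $2\pi T=1$, so that Matsubara frequencies are
integers, and we write $z=m^2$. A momentum $P=(p_0,{\bf p})$ is called static if
$p_0=0$. The symbol $\int_P$ denotes the $\overline{\rm MS}$ sum-integral in
$d=3-2\epsilon$ spatial dimensions, and a prime on it omits the static mode.
We use the standard rules of dimensional regularization. It is linear and shift
invariant, it commutes with $\partial_z$ for $z>0$, it can be applied loop by
loop, and it gives the ordinary value of an absolutely convergent sum-integral.

Let $n=(1,{\bf 0})$ and $v=(i,\hat{\bf v})$, so that $v^2=0$. Set $P_v=v\cdot P$
and $\phi_P=ip_0/P_v$. Brackets $\langle\cdots\rangle$ denote the average over
$\hat{\bf v}$. It is taken in $d$ dimensions as in Ref.~\cite{ABPS}, which changes
the one-loop $m^2$ and $m^4$ terms relative to Refs.~\cite{ABS,A}. The HTL
self-energy is $zA$, and the Feynman-gauge propagator is $D$:
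\begin{equation}
A_{\mu\nu}(P)=n_\mu n_\nu+\langle v_\mu v_\nu\phi_P\rangle,\qquad
D(P)=\big[P^2+zA(P)\big]^{-1}.
\end{equation}
Note that $A(P)P=0$ and $\tr A=1$. For static $P$ we have $A=nn$. For nonstatic
$P$ and $d=3$, the eigenvalues of $A/P^2$ are $0,f_T,f_T,f_L$, where
\begin{equation}
f_L=\int_0^1\frac{y^2\,dy}{p_0^2+y^2p^2},\qquad
f_T=\frac{p_0^2}{2P^2}\int_0^1\frac{(1-y^2)\,dy}{p_0^2+y^2p^2}.
\label{f}
\end{equation}
Both lie in $(0,1/3p_0^2]$ and reach the upper limit at $p=0$.

With $P+Q+R=0$, the Euclidean three-gluon vertex and color-traced four-gluon
vertex are~\cite{BP,ABPS,Gorda}
\begin{align}
\Gamma_{\mu\nu\lambda}&=\Gamma^0_{\mu\nu\lambda}
 +z\langle v_\mu v_\nu v_\lambda\tau_3\rangle,\nonumber\\
\Gamma^0_{\mu\nu\lambda}&=\delta_{\mu\nu}(P-Q)_\lambda
 +\delta_{\nu\lambda}(Q-R)_\mu+\delta_{\lambda\mu}(R-P)_\nu,\nonumber\\
V_{\mu\nu,\lambda\sigma}&=\delta_{\mu\nu}\delta_{\lambda\sigma}
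 -\delta_{\mu\lambda}\delta_{\nu\sigma}
 +z\langle v_\mu v_\nu v_\lambda v_\sigma\tau_4\rangle,
\end{align}
where
\begin{equation}
\tau_3=\frac{\phi_Q-\phi_P}{R_v}=\frac{\phi_R-\phi_Q}{P_v}
=\frac{\phi_P-\phi_R}{Q_v},\qquad
\tau_4=\frac{\phi_P/P_v+\phi_Q/Q_v}{P_v+Q_v}.
\label{tau}
\end{equation}
Terms containing $\phi$ of a static momentum are zero. The normalizations can be
checked with the Ward identities. If $M=P^2\delta-PP+zA$, then
$Q_\nu\Gamma_{\mu\nu\lambda}=M_{\mu\lambda}(P)-M_{\mu\lambda}(R)$, and
$Q_\lambda Q_\sigma V_{\mu\nu,\lambda\sigma}=M_{\mu\nu}(R)-M_{\mu\nu}(P)$ up to
terms odd in $Q$.

Apart from vacuum counterterms proportional to $z^2$, the NLO potential
is~\cite{ABPS}
\begin{align}
\Omega_{\rm NLO}&=(N^2-1)\big[(1-z\partial_z){\cal F}_1+g^2N\Phi\big],\nonumber\\
{\cal F}_1&=\tfrac12\int_P\log\det(P^2+zA)-\int_P\log P^2,\nonumber\\
\Phi&=\int_{PQ}\Big[-\tfrac1{12}\Gamma\Gamma D_PD_QD_R+\tfrac14VD_PD_Q
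-\frac{Q\cdot D_P\cdot R}{2Q^2R^2}\Big]
-\tfrac{11}{3}\kappa\,z\partial_z{\cal F}_1 .
\label{Phi}
\end{align}
Indices are contracted along the lines of the diagrams, and
$\kappa=1/16\pi^2\epsilon$. The last term is the mass counterterm. The sum of the
diagrams is gauge independent~\cite{ABPS}. Since $\tr DM=d$, we may add
$\frac56\kappa\int_Q\tr DM=0$ and write the counterterm as
\begin{equation}
\tfrac12\int_Q\tr DK,\qquad
K(Q)=\kappa\big[\tfrac53(Q^2\delta-QQ)-2zA(Q)\big].
\end{equation}
The term $p_0=q_0=0$ of the double sum has no HTL vertices. It equals~\cite{BN}
\begin{equation}
\Phi_s=\frac{T^2m^2}{16\pi^2}
\Big(\frac1{4\epsilon}+\log\frac{\mu}{2m}+\frac34\Big),
\label{static}
\end{equation}
and gives the logarithm in (\ref{known}). We omit this term from all sums below
and study $\hat\Phi=\Phi-\Phi_s$. At most one of $P,Q,R$ is then static. In our
units the square bracket in (\ref{known}) is the expansion of $-8640\pi^4\Phi$.

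\subsection{Bounds on propagators and vertices}

Write $\bar P=(1+P^2)^{1/2}$ and $\bar p_0=1+|p_0|$. Let $\Lambda\ge1$ be the
largest of $|P|,|Q|,|R|$, and let $\ell=\log(2+\Lambda)$. The sign $\lesssim$
hides constants that are uniform for $z$ in compact subsets of
$\mathbb C\setminus(-\infty,0]$. Primes on functions denote $\partial_z$.

From (\ref{f}) and the static propagator $D_{00}=1/(p^2+z)$,
$D_{ij}=\delta_{ij}/p^2$,
\begin{equation}
|D|\lesssim\frac1{P^2},\qquad
\Big|D-\frac{\delta}{P^2}\Big|\lesssim\frac1{P^2\bar P^2},\qquad
|\partial_z^kD|\lesssim\frac{1}{\bar P^{2k+2}}\quad(k\ge1).
\label{B1}
\end{equation}
For $|P|\ge2$ we also have $D=\delta/P^2-zA/P^4+O(P^{-6})$. The singularity
$1/p^2$ of a static line is integrable, and only one line can have it. We can
therefore replace $1/P^2$ by $1/\bar P^2$ when estimating sum-integrals.

The two largest momenta are at least $\Lambda/2$, and one of them, say $R$, is
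nonstatic. Use the form of $\tau_3$ with denominator $R_v$. Since $|\phi|\le1$ and
$\langle|R_v|^{-1}\rangle=r^{-1}{\rm arsinh}(r/|r_0|)$,
\begin{equation}
|\Gamma^0|\lesssim\Lambda,\qquad|\Gamma'|\lesssim\ell/\Lambda .
\label{B2}
\end{equation}

For the four-gluon vertex we have
\begin{equation}
|\tau_4|\lesssim\frac1{\bar r_0}\Big(\frac1{\bar p_0}+\frac1{\bar q_0}\Big),
\qquad |v\cdot D\cdot v|\lesssim\frac1{P^2\bar P^2}.
\label{B3}
\end{equation}
If $r_0\ne0$, the first bound follows from $|P_v|\ge|p_0|$ and its analogues for
$Q$ and $R$. If $r_0=0$, then $\tau_4=ip_0(Q_v-P_v)/P_v^2Q_v^2$, so
$|\tau_4|\le2/p_0^2$. The second bound follows from (\ref{B1}) and $v^2=0$. The
spatial integral of $1/P^2\bar P^2$ is $O(1/\bar p_0)$.

\subsection{The one-loop subdiagram}

A variation of the propagator changes $\hat\Phi$ by
$\frac12\int_Q\tr(\delta D\,\Sigma)$, where $\Sigma=\int_PI+K$ and
\begin{align}
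I_{\nu\nu'}={}&-\tfrac12\Gamma_{\mu\nu\lambda}\Gamma_{\mu'\nu'\lambda'}
D_{\mu\mu'}(P)D_{\lambda\lambda'}(R)\nonumber\\
&+V_{\mu\mu',\nu\nu'}D_{\mu\mu'}(P)-\frac{P_\nu R_{\nu'}}{P^2R^2}.
\end{align}
We average $I$ over $P\leftrightarrow R$, which does not change $\Sigma$.

Let $I^0$ and $\Sigma^0$ be the values at $z=0$. Then $g^2N\Sigma^0$ is the
ordinary renormalized thermal gluon self-energy in Feynman gauge, with the static
loop omitted if $Q$ is static. That self-energy is a vacuum term plus a
Bose-weighted integral~\cite{KG}, and
$|\Sigma^0|\lesssim\bar Q^2\log(1+\bar Q)$.

To isolate the remaining divergence we expand the propagators about the free
ones, as was done at $T=0$ in Ref.~\cite{Gorda}. At first order in $z$, the HTL
part of $V$ drops out because $v^2=0$. The HTL three-vertex reduces to
self-energies because
\[
\Gamma^0_{\mu\nu\lambda}v_\mu v_\lambda=v_\nu(P_v-R_v),\qquad
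(P_v-R_v)\tau_3=\phi_P+\phi_R-2\phi_Q .
\]
The first-order term of $I$ is therefore $\frac z2[Y(P,Q)+Y(R,Q)]$, with
\begin{equation}
Y_{\nu\nu'}=
\frac{\Gamma^0_{\mu\nu\lambda}\Gamma^0_{\mu'\nu'\lambda}A_{\mu\mu'}(P)}{P^4R^2}
+\frac{[A(P)-\delta]_{\nu\nu'}}{P^4}
-\frac{2[A(P)-A(Q)]_{\nu\nu'}}{P^2R^2}.
\label{Y}
\end{equation}
Now set $Q=0$ in $\Gamma^0$ and in $R^2$. The first numerator becomes
$P^2A(P)+4PP$, so $A(P)$ cancels and $Y$ reduces to
\begin{equation}
S(P,Q)=\frac{2A(Q)}{P^4}+\frac{4PP-P^2\delta}{P^6}.
\end{equation}
We define $S=0$ for static $P$. Integration by parts in ${\bf p}$ gives
\[
\int_PS=\big[2A(Q)+2\epsilon\,nn\big]\int'_P\frac1{P^4},\qquad
\int_P'\frac1{P^4}=\frac{1}{16\pi^2}\Big(\frac1\epsilon+2L+O(\epsilon)\Big).
\]
The pole is exactly cancelled by the term $-2\kappa zA$ in $K$. Hence
\begin{align}
\Sigma(Q)={}&\Sigma^0(Q)+\frac{z}{8\pi^2}\big[2LA(Q)+nn\big]\nonumber\\
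&+\int_P\Big[I-I^0-\frac z2\big(S(P,Q)+S(R,Q)\big)\Big].
\label{Sigma}
\end{align}

The last sum-integral converges absolutely at $d=3$. We split it into three parts.
\begin{itemize}
\item The HTL part of $V$ contributes
$\lesssim\sum_{p_0}1/\bar p_0\bar r_0\lesssim1$, by (\ref{B3}).
\item For $|P|>4\bar Q$ the rest of the integrand is
$O(\bar Q/P^5)+O(\ell^2/P^6)$. The first term bounds $Y-S$, since $A$ is bounded.
The second bounds the higher orders in $z$, by (\ref{B1}) and (\ref{B2}). The
modes $p_0=0$ and $r_0=0$ lack a subtraction, but there the integrand is
$O(P^{-4})$ and the integral is three-dimensional. The total is $\lesssim1$.
\item For $|P|\le4\bar Q$ the rest is bounded by
$\bar Q^2\bar P^{-4}\bar R^{-2}+\ell\,\bar P^{-2}\bar R^{-2}+\bar P^{-4}$ plus the
same with $P\leftrightarrow R$. The total is $\lesssim\log(1+\bar Q)$.
\end{itemize}
So $\Sigma-\Sigma^0$ is holomorphic in $z$ and grows at most logarithmically. By
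Cauchy's estimate the same holds for $\Sigma'$:
\begin{equation}
|\Sigma|\lesssim\bar Q^2\log(1+\bar Q),\qquad|\Sigma'|\lesssim\log(1+\bar Q).
\label{B4}
\end{equation}

\subsection{The free energy for arbitrary $m_D/T$}

We remove the overall divergence in the standard way, by differentiating with
respect to the mass. Apply $\partial_z^3$ to $\hat\Phi$. At most one propagator
can receive two or more derivatives. The terms in which one does are collected by
$\Sigma$. In the other terms each factor is differentiated at most once, because
the vertices are linear in $z$. This gives
\begin{align}
G(z)\equiv\partial_z^3\hat\Phi={}&
\tfrac12\int_Q\tr\big[D'''\Sigma+3D''\Sigma'\big]
+\tfrac32\int_{PQ}V'D'_PD'_Q\nonumber\\
&-\tfrac12\int_{PQ}\big[\Gamma\Gamma D'_PD'_QD'_R+6\,\Gamma\Gamma'D'_PD'_QD_R
+3\,\Gamma'\Gamma'D'_PD_QD_R\big].
\label{G}
\end{align}

Each of these sum-integrals converges absolutely at $d=3$.
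\begin{itemize}
\item The first integrand is $\lesssim\bar Q^{-6}\log(1+\bar Q)$, by (\ref{B1}) and
(\ref{B4}).
\item The second sum-integral is bounded by
$\sum_{p_0,q_0}(1/\bar p_0+1/\bar q_0)/\bar p_0\bar q_0\bar r_0<\infty$, by
(\ref{B1}) and (\ref{B3}).
\item Each term in the third integrand is
$\lesssim\ell^2\Lambda^{-6}\bar k^{-4}$, where $k$ is the smallest of the three
momenta. The sum-integral over $k$ gives one more logarithm, and the remaining one
converges.
\end{itemize}
Thus $\hat\Phi$ is finite up to a quadratic polynomial in $z$. The constant and
linear terms of that polynomial are fixed by (\ref{known}). The quadratic term,
with its poles subtracted, defines $b_4$.

The one-loop term needs only the subtraction of its $z$ and $z^2$ terms, which
are included in (\ref{known}). Integrating (\ref{G}) three times, we obtain for
every $m>0$
\begin{align}
\frac{\Omega_{\rm NLO}}{{\cal F}_{\rm ideal}}={}&
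1-15m^3-\frac{45}{4}\Big(L-\frac72+\frac{\pi^2}{3}\Big)m^4+{\cal A}(z)\nonumber\\
&+\frac{N\alpha_s}{3\pi}
\Big[b_0+b_1m+(b_2+135\log m)m^2+b_3m^3+b_4m^4+{\cal B}(z)\Big],
\label{exact}
\end{align}
where
\begin{align}
{\cal A}(z)&=-360\pi^2\int_P'\sum_{f=f_T,f_T,f_L}
\Big[\log(1+zf)-\frac{zf}{1+zf}-\frac{z^2f^2}{2}\Big],\label{calA}\\
{\cal B}(z)&=\frac12\int_0^zdx\,(z-x)^2
\Big[-8640\pi^4G(x)-\frac{3b_1}{8x^{5/2}}+\frac{3b_3}{8x^{3/2}}\Big].
\label{calB}
\end{align}
The lower limit in (\ref{calB}) is justified in the next section, which uses only
(\ref{G}) and its derivation. There we show that $\hat\Phi$ is a power series in
$m$, so the bracket is $O(x^{-1/2})$ and ${\cal B}=O(m^5)$.

\section{High-temperature Expansion}

\subsection{Convergence}

For a function $X$ of $P$, let $\av X=8\pi\int d^3p\,X/(2\pi)^3$ at $p_0=1$.
Expanding (\ref{calA}) and rescaling ${\bf p}$ by $|p_0|$ gives
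\begin{equation}
{\cal A}=45\sum_{j\ge3}(-1)^{j+1}\frac{j-1}{j}\,\zeta(2j-3)\,h_j\,m^{2j},\qquad
h_j=\av{2f_T^j+f_L^j}.
\label{Aseries}
\end{equation}
The functions $f_T$ and $f_L$ are positive and continuous, with maximum $1/3$.
Hence $h_j^{1/j}\to1/3$, and the radius of convergence is exactly $m=\sqrt3$.

At two loops the obstacle is the static electric propagator, which cannot be
expanded in $z$ at small momentum. Write $D=D^<+D^>$, where $D^<=nn/(p^2+z)$ for
static momenta with $p<2$, and $D^<=0$ otherwise. No term of $\hat\Phi$ contains
two static lines. Therefore $\hat\Phi=\Phi^>+\Phi^<$, where $\Phi^>$ contains only
$D^>$ and
\begin{equation}
\Phi^<=\frac{T}{4\pi^2}\int_0^2dq\,\frac{q^2\sigma(q,z)}{q^2+z},\qquad
\sigma(q,z)=\Sigma_{00}(0,{\bf q}).
\label{less}
\end{equation}
Only nonstatic modes circulate in $\sigma$. The argument has three steps.

\medskip\noindent{\em Step 1: $\Phi^>$ is holomorphic for $|z|<3$.}
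In this disk, nonstatic lines obey $|1+zf|\ge1-|z|/3$, and static electric lines
with $p\ge2$ obey $|p^2+z|\ge p^2/4$. So $D^>$ is holomorphic there, and it
satisfies (\ref{B1}) and (\ref{B3}) uniformly on compact subsets. It coincides
with $D$ at large momenta. The derivations of (\ref{Sigma}) and (\ref{G})
therefore apply with $D^>$ in place of $D$, keeping $I^0$ and $\Sigma^0$
unchanged. Thus $\partial_z^3\Phi^>$ is holomorphic in the disk, and so is
$\Phi^>$.

\medskip\noindent{\em Step 2: $\sigma_*(z)\equiv\sigma(im,m^2)$ is holomorphic for
$|z|<3$.}
Route the momenta as $P=(\omega,{\bf k}-{\bf q}/2)$ and
$R=(-\omega,-{\bf k}-{\bf q}/2)$. Keep ${\bf k}$ real, and let
${\bf q}=q\,\hat{\bf e}$ with complex $q$ and a real unit vector $\hat{\bf e}$. On
compact subsets of the strip $|{\rm Im}\,q|<2$ we have
\[
|P_v|,\,|R_v|\gtrsim|i\omega+{\bf k}\cdot\hat{\bf v}|,\qquad
|P^2|,\,|R^2|\gtrsim\omega^2+k^2 .
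\]
So $A$ stays bounded, and the vertex bounds still hold. The only other
denominators come from $\det(P^2+zA)=P^8(1+zf_T)^2(1+zf_L)$ and its analogue for
$R$.

Let ${\cal U}$ be the set of $(q,z)$, with $q$ in the strip, for which these
determinants are nonzero for all ${\bf k}$ and all $\omega\ne0$. It is open,
because $f_{T,L}\to0$ at large momenta. The sum-integral in (\ref{Sigma})
converges uniformly on compact subsets of ${\cal U}$. The term $\Sigma^0_{00}$ is
holomorphic in the strip, by (\ref{I0}) and (\ref{bubble}) below. Hence $\sigma$ is
holomorphic on ${\cal U}$, and it is even in $q$ by rotational invariance.

It remains to show that $(im,m^2)\in{\cal U}$ for $|m|<\sqrt3$. By symmetry we may
take $m=|m|e^{i\chi}$ with $|\chi|\le\pi/2$. If $|\chi|=\pi/2$, then ${\bf p}$ is
real and $1+zf\ge1-|z|/3>0$.

Otherwise, write ${\bf p}={\bf s}+i{\bf t}$, so that
$t=\frac12|m|\cos\chi\,<\cos\chi$. For $w=\omega^2+y^2{\bf p}\cdot{\bf p}$ with
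$0\le y\le1$, we have ${\rm Re}\,w>0$ and
\[
|{\rm Im}\,w|\le2yst,\qquad
{\rm Re}\,w\ge1-t^2+y^2s^2\ge2ys\sqrt{1-t^2}.
\]
Therefore $|\arg w|\le\theta$, where $\theta=\arcsin t<\pi/2-|\chi|$. The sector
$|\arg w|\le\theta$ is convex and invariant under inversion, and it contains $P^2$
as the case $y=1$. So (\ref{f}) gives $|\arg f_L|\le\theta$ and
$|\arg f_T|\le2\theta$. In both cases
\begin{equation}
|\arg(m^2f)|\le2|\chi|+2\theta<\pi ,
\end{equation}
and $1+m^2f$ cannot vanish. The same holds for $R$. Thus $\sigma(im,m^2)$ is
holomorphic for $|m|<\sqrt3$. It is even in $m$, so it is holomorphic in $z$.

\medskip\noindent{\em Step 3: the Debye pole.}
For $0<m<\sqrt3$, Eq.~(\ref{less}) can be written as
\begin{equation}
\Phi^<=\frac{T}{4\pi^2}\left[\int_0^2dq\,
\frac{q^2\sigma(q,z)+z\sigma_*(z)}{q^2+z}
+\sigma_*(z)\,m\arctan\frac m2\right]-\frac{Tm}{8\pi}\sigma_*(z).
\end{equation}
For real $q$, the numerator of the integrand is holomorphic for $|z|<3$, and it
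vanishes at $z=-q^2$ whenever that point lies in the disk. The integrand is
therefore holomorphic in $z$. By the maximum principle, applied on circles that
stay away from $-q^2$, it is bounded on compact subsets uniformly in $q$. The
function $m\arctan(m/2)$ is holomorphic for $|z|<4$. So the square bracket is
holomorphic for $|z|<3$.

\medskip
Together, the three steps show that $\hat\Phi$ is a power series in $m$ that
converges for $m<\sqrt3$. Its odd part comes entirely from the Debye pole:
\begin{equation}
{\cal B}=\sum_{k\ge5}b_km^k,\qquad
\sum_{k\ {\rm odd}}b_km^k=540\pi^2\,m\,\sigma(im,m^2).
\label{odd}
\end{equation}
The only logarithm of $m$ is the one in (\ref{static}). The second identity
extends to all orders the hard-soft structure found at low orders in
Refs.~\cite{BN,ABPS}.

The radius is sharp. At fixed $\mu/T$, the full series in (\ref{exact}) has radius
exactly $\sqrt3$ for all but at most one value of $\alpha_s$. Indeed, if it had a
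larger radius for two values, a linear combination would give a larger radius for
(\ref{Aseries}).

Further HTL counterterm insertions, which occur at higher orders, act on these
diagrams as $z$-derivatives and so preserve convergence in the same disk. The
argument does not cover three-loop diagrams.

\subsection{Sixth- and seventh-order terms}

Set $u=1/P^2$ and ${\cal T}=1-A_{00}=(p_0/p)\arctan(p/p_0)$. Elementary
integration gives
\[
\av{u^2}=1,\quad\av{u^3}=\tfrac14,\quad
\av{{\cal T}u^2}=\tfrac12,\quad\av{{\cal T}u^3}=\tfrac3{16},
\]
and $\av u=-2$ in dimensional regularization.

For the one-loop coefficients we use $2f_T=u-f_L$ and
$f_L=\int_0^1dy/(p^2+y^{-2})$. The product of two propagators with masses
$M_1,M_2$ has $\av{\cdot}=2/(M_1+M_2)$. The product of three has
$\av{\cdot}=2/[(M_1+M_2)(M_2+M_3)(M_3+M_1)]$. These give
\[
\av{uf_L}=2-2\log2,\quad\av{f_L^2}=\tfrac43(1-\log2),\quad
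\av{u^2f_L}=\tfrac32-2\log2 .
\]
The parameter integrand for $\av{f_L^3}$ is homogeneous of degree three, which
gives $\av{f_L^3}=\frac12\av{uf_L^2}$. Finally, with $p=\tan\vartheta$,
\[
\av{f_L^2}-\av{uf_L^2}
=\frac4\pi\int_0^{\pi/2}(1-\vartheta\cot\vartheta)^2d\vartheta=2-\frac{\pi^2}6 .
\]
It follows that
\begin{equation}
h_2=\tfrac12,\qquad
h_3=\tfrac14\av{u^3}-\tfrac34\av{u^2f_L}+\tfrac98\av{uf_L^2}
=\frac{3\pi^2-29}{16}.
\end{equation}
The value of $h_2$ reproduces the coefficient of $Lm^4$ in (\ref{known}).

We turn to $\sigma$. For static $Q$, up to the interchange $P\leftrightarrow R$,
\begin{align}
I^0_{00}&=\frac{d-1}{P^2}-\frac{2(d-1)\omega^2+2q^2}{P^2R^2},\label{I0}\\
Y_{00}&=\frac{2q^2A_{00}(P)+4q_iA_{ij}(P)q_j+4\omega^2}{P^4R^2}
-\frac1{P^4}+\frac2{P^2R^2}.\label{Y00}
\end{align}
In (\ref{Y00}) we used $A(P)P=0$ and $(P-Q)^2=2P^2+2q^2-R^2$. The basic integral
at $d=3$ is
\begin{equation}
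8\pi\int\frac{d^3p}{(2\pi)^3}\frac1{P^2R^2}=\frac2q\arctan\frac q{2|\omega|}
=\frac1{|\omega|}-\frac{q^2}{12|\omega|^3}+\frac{q^4}{80|\omega|^5}-\dots
\label{bubble}
\end{equation}
Only the terms $1$, $q^2$ and $z$ of $\sigma$ have divergent frequency sums. The
first two follow from (\ref{I0}) in $d$ dimensions, and the third from
(\ref{Sigma}). The terms of the next order carry $\sum|\omega|^{-3}$. Thus
\begin{align}
\sigma={}&\frac{T^2}{3}+\frac{(1-10L)q^2+(12L+6)z}{48\pi^2}\nonumber\\
&+\frac{\zeta(3)}{8\pi^2}\big(s_0q^4+s_1q^2z+s_2z^2\big)+\dots
\label{sigexp}
\end{align}
Inserted in (\ref{odd}), the first line gives $b_1=45$ and
$b_3=\frac{495}2(L+\frac5{22})$, in agreement with Ref.~\cite{ABPS}.

The coefficients $s_i$ are evaluated at $\omega=1$. From (\ref{I0}) and
(\ref{bubble}),
\[
s_0=-\tfrac4{80}+\tfrac2{12}=\tfrac7{60}.
\]
In (\ref{Y00}) we can replace $q_iA_{ij}q_j$ by $q^2{\cal T}/3$ at order $q^2$.
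Differentiating (\ref{bubble}) with respect to $\omega^2$ gives
$\av{1/P^4R^2}=\frac14-\frac{q^2}{16}+\dots$. Hence
\[
s_1=\av{\big(2-\tfrac23{\cal T}\big)u^3}-\tfrac14-\tfrac16=-\tfrac1{24}.
\]

For $s_2$ we set $Q=0$. Let $w=1+s$ and $P_s=(w,{\bf p})$, and define
\[
M_s=P_s^2\delta-P_sP_s+z\Big[nn+i\Big\langle\frac{vv}{v\cdot P_s}\Big\rangle\Big].
\]
By (\ref{tau}), $\Gamma_{\mu0\lambda}=-\partial_s(M_s)_{\mu\lambda}$ and
$V_{\mu\lambda,00}=\frac12\partial_s^2(M_s)_{\mu\lambda}$ at $s=0$. Apart from the
$z$-independent ghost term, $I_{00}$ is therefore the coefficient of $s^2$ in
$\log\det(M_s+PP)$. The bracket in $M_s$ equals $[A(P_s)+s\,nn]/w$. The two
transverse directions and the remaining $2\times2$ block then give
\[
\det(M_s+PP)=P_s^4\Big(1+\frac{zf_T}{w}\Big)^2
\Big\{\Big(1+\frac{zf_L}{w}\Big)\big[(P^2+s)^2+zsw\big]+\frac{zsp^2}{w}\Big\},
\]
with $f_{T,L}$ evaluated at $P_s$. The coefficient of $z^2$ in the logarithm is
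\[
-\frac{2f_T^2+f_L^2}{2w^2}-\frac{s\,[1-{\cal T}(P_s)]}{w^2(P^2+s)^2}
-\frac{s^2P_s^4}{2w^2(P^2+s)^4}.
\]
By scaling, the first term integrates to $-h_2/2w^3$. In the second we use
$\partial_s{\cal T}={\cal T}-u$ at $s=0$. The coefficients of $s^2$ add up to
\[
s_2=-3h_2+\av{2u^2+u^3-{\cal T}u^2-2{\cal T}u^3}-\tfrac12\av{u^2}
=-\tfrac32+\tfrac{11}8-\tfrac12=-\tfrac58 .
\]

At the Debye pole $q^2=-z$, the combination that enters is
$s_0-s_1+s_2=-\frac7{15}$. As a check, the same calculation with the nonstatic
modes in temporal gauge gives
$(s_0,s_1,s_2)=(-\frac{23}{60},-\frac{17}{12},-\frac32)$, which has the same value
at the pole. Equation~(\ref{odd}) now yields $b_5=-\frac{63}{2}\zeta(3)$. The
terms to be added to (\ref{known}) are therefore
\begin{equation}
\frac{15}{8}(3\pi^2-29)\,\zeta(3)\,m^6
+\frac{N\alpha_s}{3\pi}\Big[b_4m^4-\frac{63}{2}\zeta(3)\,m^5\Big]
+{\cal O}(m^8,\alpha_sm^6).
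\label{new}
\end{equation}

To compare with the weak-coupling expansion, take $N=3$ and give the mass its
leading-order value $m^2=\alpha_s/\pi$. The two evaluated terms in (\ref{new})
become $1.37(\alpha_s/\pi)^3$ and $-37.9(\alpha_s/\pi)^{7/2}$. At $\alpha_s=0.3$
they are about $0.001$ and $-0.010$ in units of ${\cal F}_{\rm ideal}$. With this
mass the expansion converges for $\alpha_s<3\pi$, and at $\alpha_s=0.3$ the ratio
$m/\sqrt3$ is $0.18$. The couplings used in applications of NLO HTL perturbation
theory thus lie well inside the domain of convergence of the mass expansion.

\end{document}
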